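\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline{g}}
\newcommand{\ug}{\underline{g}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Improvement of flatness without a Harnack inequality]{Improvement of flatness for nonlocal phase transitions without a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the improvement of flatness theorem of Dipierro, Serra and Valdinoci for anisotropic Allen--Cahn equations of order $s\in(0,1)$. It uses no Harnack inequality, no convex geometry and no regularity theory for the linearized equation.

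The upper and lower limits of the rescaled transition layer satisfy viscosity inequalities whose nonlocal terms contain the same function. One maximum principle argument then shows that the two limits coincide and are affine.

We also give a short derivation of the one-dimensional symmetry of asymptotically flat entire solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Phase transitions with long range interactions}

Let $n\ge2$ and $s\in(0,1)$, and let $\|\cdot\|_K$ be the norm whose unit ball is a symmetric convex body $K\subset\R^n$. We consider critical points of the energy
\[
\frac14\iint_{\R^n\times\R^n}|u(x)-u(y)|^2\,k(x-y)\,dx\,dy+\eps^{-s}\int_{\R^n}F(u)\,dx,
\qquad k(y):=\|y\|_K^{-n-s},
\]
where $F$ is a double-well potential. With $f:=-F'$, they solve
\begin{equation}\label{eq}
Lu=\eps^{-s}f(u),\qquad\text{where}\quad Lu(x):=\int_{\R^n}\big(u(x)-u(x+y)\big)\,k(y)\,dy .
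\end{equation}
The model case is $(-\Delta)^{s/2}u=\eps^{-s}(u-u^3)$.

\subsection{Large scale behavior and earlier work}

In his work on the conjecture of De Giorgi, Savin \cite{S1} proved that flat level sets of minimizers of the classical Allen--Cahn energy become flatter at smaller scales. He extended this to operators of order $s\in[1,2)$ in \cite{S2,S3}. For $s\in(0,1)$ the energy stays nonlocal as $\eps\downarrow0$, see \cite{SV}, and the limit interfaces are the nonlocal minimal surfaces of Caffarelli, Roquejoffre and Savin \cite{CRS}.

In this last range, Dipierro, Serra and Valdinoci \cite{DSV} proved improvement of flatness for all solutions of \eqref{eq}, minimizing or not. They deduced that asymptotically flat entire solutions are one-dimensional, and obtained several cases of the fractional De Giorgi conjecture. For later developments on stable solutions, see \cite{CCS}.

To our knowledge, the proof in \cite{DSV} is the only one available. As in \cite{S1,CRS}, and more recently in \cite{DSVV}, its central step is a Harnack inequality for the interface, which is iterated to get compactness. The aim of this paper is to give a simpler proof, in which this step does not occur.

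\subsection{Assumptions on $L$ and $f$}

We work under the hypotheses of \cite{DSV}:
\begin{itemize}
\item[(H1)] $K\subset B_1$, and every point of $\partial K$ lies on the boundary of a ball of radius $r_K>0$ contained in $K$.
\item[(H2)] $f\in C^1([-1,1])$, $f(\pm1)=0$, and $f'<-c_\kappa<0$ on the two \emph{wells} $[-1,-1+\kappa]$ and $[1-\kappa,1]$, where $\kappa\in(0,1)$.
\item[(H3)] There is $\phi_0:\R\to(-1,1)$ with $\phi_0'>0$, $\phi_0(0)=0$, $\phi_0(\pm\infty)=\pm1$ and
\[
\mathcal L\phi_0(t):=\int_\R\frac{\phi_0(t)-\phi_0(t+\zeta)}{|\zeta|^{1+s}}\,d\zeta=f(\phi_0(t))\qquad\text{for all }t\in\R.
\]
\end{itemize}
We let $l_\kappa$ be the least $l>0$ such that $\phi_0([-l,l])\supset[-1+\kappa,1-\kappa]$. A constant is \emph{universal} if it depends only on $n$, $s$, $r_K$, $\kappa$, $c_\kappa$ and $l_\kappa$.

By (H1), we have $B_{r_K}\subset K\subset B_1$ and the curvatures of $\partial K$ lie in $[0,1/r_K]$. Hence $k$ is even, homogeneous of degree $-n-s$, of class $C^{1,1}$ away from the origin, and
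\begin{equation}\label{kernel}
k(y)\ge\Lambda^{-1}|y|^{-n-s},\qquad |D^jk(y)|\le\Lambda|y|^{-n-s-j}\quad(j=0,1,2),
\end{equation}
with $\Lambda$ universal. We use nothing else about $k$. In particular, the convexity of $K$ plays no further role.

A \emph{solution} in an open set $\Omega$ is a measurable function $u:\R^n\to[-1,1]$ that is locally Lipschitz in $\Omega$ and satisfies the equation at each point of $\Omega$. Since $s<1$, the integral defining $Lu$ converges absolutely there. Bounded weak solutions are of this kind, by the interior estimate \eqref{schauder} below and a cutoff argument.

\subsection{The improvement of flatness theorem}

We say that $u$ is \emph{$b$-flat in $B_R(z)$}, with direction $\omega\in S^{n-1}$, if
\[
\{\omega\cdot(x-z)\le-bR\}\subset\{u\le-1+\kappa\}\subset\{u\le1-\kappa\}\subset\{\omega\cdot(x-z)\le bR\}
\quad\text{in }B_R(z).
\]
When no direction is named, it may depend on the ball. We call $z$ a \emph{transition point} if $|u(z)|\le1-\kappa$.

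\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. Let $\alpha\in(0,s)$ and $p>1+1/s$. Then there is $a_0\in(0,1/4)$, depending only on $\alpha$, $p$ and universal constants, with the following property.

Let $a\in(0,a_0]$, $\eps\in(0,a^p]$ and $j_a:=\lfloor\alpha^{-1}\log_2(1/a)\rfloor$. Let $u$ be a solution of \eqref{eq} in $B_{2^{j_a}}$ for which $0$ is a transition point. Suppose that
\[
u\text{ is $a2^{j\alpha}$-flat in }B_{2^j}\quad\text{for }j=0,1,\dots,j_a.
\]
Then $u$ is $a2^{-\alpha}$-flat in $B_{1/2}$.
\end{theorem}

Theorem 1.1 of \cite{DSV} asserts this for some universal $\alpha\in(0,s/2)$ and $p>2$. It follows by taking $\alpha=s/4$ and $p=2+1/s$. The proof given here relies on no result from the literature.

\subsection{One-dimensional symmetry}

We also prove the main consequence of Theorem~\ref{main}, which is \cite[Theorem 1.2]{DSV}. The applications to the De Giorgi conjecture in \cite{DSV} are derived from it.

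\begin{theorem}\label{sym}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, and let $u$ be a solution of $Lu=f(u)$ in $\R^n$. Suppose that $u$ is $b(R)$-flat in $B_R$ for all large $R$, where $b(R)\to0$ as $R\to\infty$. Then $u(x)$ depends only on $\omega\cdot x$, for some $\omega\in S^{n-1}$.
\end{theorem}

\subsection{Overview of the proofs and organization of the paper}

We take a sequence of solutions with $a\to0$ and stretch the vertical variable by $1/a$. We do not try to show beforehand that the transition layers converge to a graph. Instead we record three functions on $\R^{n-1}$, which exist for soft reasons: the upper limit $\og$ of the top of the layer, the lower limit $\ug$ of its bottom, and the weak limit $g$ of its mean height. They satisfy $\ug\le g\le\og$.

A touching argument shows that $\og$ is a subsolution and $\ug$ is a supersolution of the linearized equation. This alone would not force them to agree. The main observation is that, away from the touching point, the operator sees only the mean height. Thus \emph{both} inequalities hold with the same function $g$ in the nonlocal term. From this we obtain, by tripling the variables,
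\[
\og(x+e)+\og(x-e)\le2\,\ug(x)\qquad\text{for all }x,e\in\R^{n-1}.
\]
The case $e=0$ replaces the Harnack inequality and its iteration. The case $e\ne0$ replaces the regularity theory for the linearized equation.

The barrier is also simpler. In \cite{DSV} it is built on an anisotropic distance function, which requires a convexity theorem of Berck \cite{Be}, and it is expanded level set by level set. Ours is a minimum of exact planar solutions, and one integral estimate is all we need about it.

Several ingredients come from earlier work. The compactness scheme is that of \cite{S1,CRS,DSV}. The normalization of planar solutions, and the idea of subtracting the tangent planar solution at a contact point, are from \cite{DSV}. Our envelope is modeled on the formula of Hopf \cite{H}. Upper and lower relaxed limits are due to Barles and Perthame \cite{BP}, and were used for fractional phase field equations in \cite{IS}. Tripling of variables appears in the semiconcavity estimates of Ishii and Lions \cite{IL}. Vertically integrated heights appear in \cite{CL}, and in the recent variational proof by K.~Wang and Y.~Wang \cite{WW} of improvement of flatness for stationary nonlocal minimal surfaces. That proof rests on the extension problem, a monotonicity formula and a Reifenberg construction. Finally, as in \cite{DSV}, Theorem~\ref{sym} is proved by the sliding method \cite{BCN,BHM}.

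Sections~\ref{S2} and~\ref{S3} contain the barrier and a decay estimate. The viscosity inequalities are proved in Section~\ref{S4}, and the tripling argument is in Section~\ref{S5}. Theorem~\ref{main} follows in Section~\ref{S6}, and Theorem~\ref{sym} in Section~\ref{S7}.

\subsection*{Notation}
We write $x=(x',x_n)\in\R^{n-1}\times\R$, and $B'_r$ is the open ball of radius $r$ about the origin of $\R^{n-1}$. The letters $c$ and $C$ denote positive constants that may change from line to line. They are universal in Sections~\ref{S2} and~\ref{S3}.

\section{Barriers via envelopes of planar solutions}\label{S2}

In this section we build a function whose zero set is a piece of paraboloid and which is touched from above, at each point, by an exact solution.

\subsection{Planar solutions}
For $q\in\R^{n-1}$ with $|q|\le1$, let
\[
h(q):=\left(\int_{\R^{n-1}}k(y',1+q\cdot y')\,dy'\right)^{1/s}.
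\]

\begin{lemma}\label{planar}
We have $h\ge c$ and $\|h\|_{C^{1,1}}\le C$. If $\ell$ is an affine function on $\R^{n-1}$ with gradient $q$, then $\phi_0\big(\frac{x_n-\ell(x')}{\eps h(q)}\big)$ solves \eqref{eq} in $\R^n$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, the integrand is comparable to $(1+|y'|)^{-n-s}$, and its first and second derivatives in $q$ are bounded by $C(1+|y'|)^{-n-s}$. This gives the bounds on $h$.

Since $k$ is even and homogeneous, $\int k(y',\zeta+q\cdot y')\,dy'=h(q)^s|\zeta|^{-1-s}$ for $\zeta\neq0$. Let $\psi:=\phi_0(\,\cdot\,/(\eps h(q)))$. The substitution $y_n=\zeta+q\cdot y'$ in \eqref{eq} gives
\[
L\big[\psi(x_n-\ell(x'))\big]=h(q)^s\,(\mathcal L\psi)(x_n-\ell(x'))=\eps^{-s}f\big(\psi(x_n-\ell(x'))\big).\qedhere
\]
\end{proof}

\subsection{The envelope associated with a paraboloid}
Let $r\in(0,1]$, and let $Q$ be a quadratic polynomial on $\R^{n-1}$ with $D^2Q=b\,\mathrm{Id}$, $b>0$, and $|\nabla Q|\le1$ in $\overline{B'_r}$. For $\xi\in\overline{B'_r}$, the tangent plane to $Q$ at $\xi$ is the graph of $Q(x')-\frac b2|x'-\xi|^2$. We set
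\[
H(\xi):=h(\nabla Q(\xi)),\qquad
d_\xi(x):=\frac{x_n-Q(x')+\frac b2|x'-\xi|^2}{H(\xi)},\qquad
W_\xi:=\phi_0(d_\xi/\eps).
\]
Each $d_\xi$ is affine, and each $W_\xi$ solves \eqref{eq} by Lemma~\ref{planar}. Our barrier is
\begin{equation}\label{V}
V:=\min_{|\xi|\le r}W_\xi=\phi_0(d/\eps),\qquad\text{where}\quad d:=\min_{|\xi|\le r}d_\xi .
\end{equation}
We have $d_\xi(x)\ge(x_n-Q(x'))/H(\xi)$, with equality when $\xi=x'$. Therefore
\begin{equation}\label{comp}
d(x)=\vartheta(x)\,\big(x_n-Q(x')\big)\quad\text{with }c\le\vartheta(x)\le C,\qquad\text{whenever }|x'|\le r.
\end{equation}

\begin{lemma}\label{envelope}
There is a universal $b_0>0$ such that the following holds for $b\le b_0$. Let $z\in\R^n$ satisfy $|d(z)|\le1$, and let $\xi$ be such that $d(z)=d_\xi(z)$. Then
\[
\int_{B_\rho(z)}\big(W_\xi(y)-V(y)\big)\,k(y-z)\,dy\le Cb\rho^{1-s}\qquad\text{for all }\rho>0.
\]
\end{lemma}

\begin{proof}
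On $\overline{B'_r}$, consider the function
\[
\eta\mapsto H(\eta)\big(d_\eta(z)-d(z)\big)=z_n-Q(z')+\tfrac b2|z'-\eta|^2-d(z)H(\eta).
\]
It is nonnegative and vanishes at $\xi$. Its Hessian is at least $(b-Cb^2)\,\mathrm{Id}\ge\frac b2\,\mathrm{Id}$, so it is at least $\frac b4|\eta-\xi|^2$. Also, $\nabla d_\eta=(-\nabla Q(\eta),1)/H(\eta)$ is $Cb$-Lipschitz in $\eta$. Hence, for all $y\in\R^n$ and $\eta\in\overline{B'_r}$,
\[
d_\eta(y)-d_\xi(y)\ge cb|\eta-\xi|^2-Cb|\eta-\xi|\,|y-z|\ge-Cb|y-z|^2 .
\]
Thus $d\ge d_\xi-Cb\rho^2$ in $B_\rho(z)$. Since $\partial_nd_\xi\ge c$, we obtain
\[
0\le W_\xi(y)-V(y)\le W_\xi(y)-W_\xi(y-Cb\rho^2e_n)\qquad\text{in }B_\rho(z).
\]
As $W_\xi$ increases from $-1$ to $1$ on vertical lines, the right-hand side is nonnegative and has integral $2Cb\rho^2$ on each such line. So $\int_{B_\rho(z)}(W_\xi-V)\le Cb\rho^{n+1}$ for every $\rho>0$. Summing over dyadic annuli and using \eqref{kernel} gives the claim, because $s<1$.
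\end{proof}

\section{Decay estimates}\label{S3}

The next lemma gives the decay of solutions towards $\pm1$. It also gives the maximum principle needed in Section~\ref{S7}.

\begin{lemma}\label{maxp}
Let $w:\R^n\to[-2,2]$ be measurable, and Lipschitz in $\overline{B_\rho(x)}$. Suppose that $Lw\le-\mu w$ in $B_\rho(x)\cap\{w>0\}$, with $\mu>0$. Then $w(x)\le C\mu^{-1}\rho^{-s}$.
\end{lemma}

\begin{proof}
Assume that $w(x)>0$, and let $\psi(y):=2\min\{|y-x|/\rho,1\}$. The function $w-\psi$ is positive at $x$ and nonpositive outside $B_\rho(x)$. So it attains its maximum over $\R^n$ at some $z\in B_\rho(x)$, and $w(z)\ge w(x)$. Then
\[
\mu w(x)\le\mu w(z)\le-Lw(z)\le-L\psi(z)\le C\rho^{-s}.\qedhere
\]
\end{proof}

\begin{corollary}\label{decay}
Let $u$ solve \eqref{eq} near $\overline{B_\rho(x)}$. If $u\ge1-\kappa$ in $B_\rho(x)$, then $1-u(x)\le C(\eps/\rho)^s$. If $u\le-1+\kappa$ in $B_\rho(x)$, then $1+u(x)\le C(\eps/\rho)^s$. Moreover,
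\begin{equation}\label{tail}
|\phi_0(t)-\sign t|\le C|t|^{-s}\qquad\text{for all }t\ne0.
\end{equation}
\end{corollary}

\begin{proof}
By (H2), Lemma~\ref{maxp} applies to $w=1\mp u$ with $\mu=c_\kappa\eps^{-s}$. The same argument for $\mathcal L$, with $\rho=|t|/2$, gives \eqref{tail} when $|t|\ge2l_\kappa$. For $|t|\le2l_\kappa$, the bound is trivial.
\end{proof}

\section{Viscosity inequalities for the limits of vertical rescalings}\label{S4}

Fix $\alpha$ and $p$ as in Theorem~\ref{main}. In this section, $u_i$ is a sequence of solutions that satisfy the hypotheses of that theorem with parameters $a_i\to0$ and $\eps_i\le a_i^p$. The kernel, the nonlinearity and the profile may vary with $i$, but the universal constants do not. We often omit the index $i$, and we always take it large. Constants may now depend on $\alpha$, but never on $i$. We set
\begin{equation}\label{delta}
\delta:=(\eps/a)^s,\qquad\text{so that}\quad\delta\le a^{(p-1)s}=o(a).
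\end{equation}

\subsection{Trapping the transition layer}
We begin by comparing the directions of flatness at consecutive scales.

\begin{lemma}\label{angle}
If $u$ is $b$-flat in $B_R(z)$ with direction $\omega$ and $\tilde b$-flat in $B_{2R}(z)$ with direction $\tilde\omega$, then $|\omega-\tilde\omega|\le4b+8\tilde b$.
\end{lemma}

\begin{proof}
Otherwise, let $x:=z+\frac R2\frac{\omega-\tilde\omega}{|\omega-\tilde\omega|}$. Then $\omega\cdot(x-z)=-\tilde\omega\cdot(x-z)=\frac R4|\omega-\tilde\omega|>bR+2\tilde bR$. This gives both $u(x)>1-\kappa$ and $u(x)\le-1+\kappa$, which is impossible.
\end{proof}

Let $\omega_j$ be the direction of flatness of $u$ in $B_{2^j}$. After a rotation, which preserves \eqref{kernel}, we may assume that $\omega_0=e_n$. By Lemma~\ref{angle}, $|\omega_j-e_n|\le Ca2^{j\alpha}$. Given $x\in B_{2^{j_a}}$, we use the least $j\ge0$ with $|x|<2^j$ and find that
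\begin{equation}\label{rough}
\pm u(x)\ge1-\kappa\qquad\text{if}\quad\pm x_n>C_0a(1+|x|)^{1+\alpha},
\end{equation}
for some constant $C_0$. Let $R:=c_0a^{-1/\alpha}$. If $c_0$ is small, then $2R<2^{j_a}$ and
\[
C_0a(1+|x|)^{1+\alpha}\le2C_0a(1+|x'|)^{1+\alpha}+\tfrac12|x_n|\qquad\text{in }B_{2R}.
\]
Set $T(x'):=(16C_0+2)(1+|x'|)^{1+\alpha}$. If $|x|\le R$ and $|x_n|\ge aT(x')$, it follows that \eqref{rough} applies at every point of $B_a(x)$. By Corollary~\ref{decay},
\begin{equation}\label{trap}
|u(x)-\sign x_n|\le C\delta\qquad\text{if }|x|\le R\text{ and }|x_n|\ge aT(x').
\end{equation}
This is all that we retain from the flatness hypothesis.

\subsection{The three limit functions}
Let $U_i(x',t):=u_i(x',a_it)$. Along a subsequence, $U_i\to U$ weakly-$*$ in $L^\infty(\R^n)$, and $k_i\to k_\infty$ locally uniformly in $\R^n\setminus\{0\}$. We define $J(v):=k_\infty(v,0)$ for $v\in\R^{n-1}\setminus\{0\}$. This kernel is even and comparable to $|v|^{-n-s}$.

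Consider the closed sets
\[
\Sigma^-:=\bigcap_{m}\overline{\bigcup_{i\ge m}\{U_i\le1-\kappa\}},\qquad
\Sigma^+:=\bigcap_{m}\overline{\bigcup_{i\ge m}\{U_i\ge-1+\kappa\}},
\]
whose union is $\R^n$, and the functions
\[
\og(x'):=\max\{t:(x',t)\in\Sigma^-\},\qquad\ug(x'):=\min\{t:(x',t)\in\Sigma^+\}.
\]
By \eqref{trap}, they are well defined and $-T\le\ug\le\og\le T$. Moreover, $\og$ is upper semicontinuous and $\ug$ is lower semicontinuous.

A point outside $\Sigma^-$ has a neighborhood in which $U_i>1-\kappa$ for all large $i$. Using Corollary~\ref{decay} in balls of radius comparable to $a$, and arguing likewise for $\Sigma^+$, we get
\begin{equation}\label{off}
\begin{split}
1-U_i&=O(\delta)\quad\text{locally uniformly in }\R^n\setminus\Sigma^-,\\
1+U_i&=O(\delta)\quad\text{locally uniformly in }\R^n\setminus\Sigma^+.
\end{split}
\end{equation}
Hence $\sign(t-\og(x'))\le U(x',t)\le\sign(t-\ug(x'))$ almost everywhere. So the \emph{mean height}
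\[
g(x'):=\frac12\int_\R\big(\sign t-U(x',t)\big)\,dt
\]
satisfies $\ug\le g\le\og$ almost everywhere. Changing $g$ on a null set, we may assume that this holds everywhere.

\subsection{The touching argument}
We now prove that $\og$ and $\ug$ obey opposite inequalities, with $g$ in the nonlocal term of both.

\begin{proposition}\label{visc}
If a $C^2$ function touches $\og$ from above at $x'$, then
\begin{equation}\label{sub}
\limsup_{r\downarrow0}\int_{|v|>r}\big(\og(x')-g(x'+v)\big)J(v)\,dv\le0.
\end{equation}
If a $C^2$ function touches $\ug$ from below at $x'$, then
\begin{equation}\label{super}
\liminf_{r\downarrow0}\int_{|v|>r}\big(\ug(x')-g(x'+v)\big)J(v)\,dv\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $u(x)$, $f(t)$, $\phi_0(t)$ by $-u(-x)$, $-f(-t)$, $-\phi_0(-t)$ exchanges the two statements, so we prove only \eqref{sub}. A horizontal translation changes only the constants in \eqref{trap}, so we may take $x'=0$.

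There is a quadratic polynomial $P$ with $D^2P=M\,\mathrm{Id}$, $M>0$, such that, for all small $r>0$,
\begin{equation}\label{strict}
P(0)=\og(0)\qquad\text{and}\qquad P>\og\quad\text{in }\overline{B'_r}\setminus\{0\}.
\end{equation}
We fix such an $r$ and set $D:=\overline{B'_r}\times[-r,r]$. For $\tau\in\R$, let $V_\tau$ be the barrier \eqref{V} associated with $Q=a(P+\tau)$, for which $b=aM$. By the definition of $\og$, along a subsequence there are points $x_i\in D$ with
\begin{equation}\label{xi}
u_i(x_i)\le1-\kappa\qquad\text{and}\qquad(x_i',x_{i,n}/a_i)\to(0,P(0)).
\end{equation}

\smallskip
\emph{Step 1. Sliding the barrier.} The function $V_\tau$ is continuous and decreasing in $\tau$, and tends to $\mp1$ uniformly in $D$ as $\tau\to\pm\infty$. So there is a least $\tau=\tau_i$ such that
\begin{equation}\label{slide}
V_\tau\le\max\{u,-1+\kappa\}\qquad\text{on the compact set }D\cap\{u\le1-\kappa\},
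\end{equation}
and equality holds at some point $\zeta=\zeta_i$ of this set. We write $V:=V_{\tau_i}$.

At a point of $D$ where $V>u$, either $u>1-\kappa$, or $V\le-1+\kappa$ by \eqref{slide}. In both cases, $u$ and $V$ lie in the same well. By (H2),
\begin{equation}\label{sign}
f(V)\le f(u)\qquad\text{in }D\cap\{V\ge u\}.
\end{equation}
Let $\eta:=\sqrt{a\delta}$, so that $\delta=o(\eta)$ and $\eta=o(a)$ by \eqref{delta}. Let $z=z_i$ be a maximum point in $D$ of
\[
y\mapsto V(y)-u(y)-\eta|y-\zeta|.
\]
Since $V(\zeta)\ge u(\zeta)$, we have
\begin{equation}\label{positive}
V(z)-u(z)\ge\eta|z-\zeta|\ge0.
\end{equation}

\smallskip
\emph{Step 2. We show that $\tau_i\to0$ and $z_i\to0$.} By \eqref{slide}, $V(x_i)\le1-\kappa$, so $d(x_i)\le\eps l_\kappa$. Then \eqref{comp} gives $x_{i,n}/a\le P(x_i')+\tau_i+C\eps/a$. Hence $\liminf\tau_i\ge0$, by \eqref{xi}.

We claim that, along any subsequence,
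\begin{equation}\label{claim}
\text{if }y_i\in D,\quad\frac{1-u(y_i)}{\delta}\to\infty\quad\text{and}\quad\frac{1+V(y_i)}{\delta}\to\infty,
\quad\text{then }y_i\to0\text{ and }\tau_i\to0.
\end{equation}
Indeed, let $t_i:=y_{i,n}/a$. The first limit and \eqref{trap} give $t_i\le T(y_i')$. The second limit, \eqref{comp} and \eqref{tail} give $t_i\ge P(y_i')+\tau_i-o(1)$. So the sequence $(y_i',t_i,\tau_i)$ is bounded. If $(y',t,\tau)$ is a limit point, then $\tau\ge0$, and $(y',t)\in\Sigma^-$ by \eqref{off}. Therefore $P(y')+\tau\le t\le\og(y')$. By \eqref{strict}, $y'=0$ and $\tau=0$. Since also $y_{i,n}=at_i\to0$, this proves \eqref{claim}.

At $\zeta_i$, both $1-u$ and $1+V$ are at least $\kappa$. Thus $\zeta_i\to0$ and $\tau_i\to0$. If $|z_i-\zeta_i|\ge c>0$ along a subsequence, then at $z_i$ both $1-u$ and $1+V$ are at least $V-u\ge c\eta$, by \eqref{positive}. In that case \eqref{claim} gives $z_i\to0$, a contradiction. Hence $z_i-\zeta_i\to0$, and so $z_i\to0$.

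\smallskip
\emph{Step 3. Using the equation at $z$.} By Step 2 and \eqref{comp}, for large $i$ we have $|d(z)|\le1$ and $B_{r/2}(z)\subset D\subset B_{2r}(z)$. Let $W=W_{\xi_i}$ be a planar solution that attains the minimum in \eqref{V} at $z$. As $W(z)=V(z)$, from \eqref{sign} and \eqref{positive} we get
\begin{equation}\label{atz}
\int_{\R^n}\big[(W-u)(z)-(W-u)(y)\big]k(y-z)\,dy=\eps^{-s}\big(f(V(z))-f(u(z))\big)\le0.
\end{equation}
For $y\in D$, the bracket is at least $-\eta|y-z|-(W-V)(y)$, by the maximality of $z$. For $y\notin D$, it is at least $(u-W)(y)$, by \eqref{positive}. So Lemma~\ref{envelope} yields
\begin{equation}\label{far}
\frac1{2a}\int_{\R^n\setminus D}\big(u(y)-W(y)\big)\,k(y-z)\,dy\le CMr^{1-s}+\frac{C\eta}{a},
\end{equation}
where $C$ is universal.

\smallskip
\emph{Step 4. Passing to the limit.} Along a subsequence, $\xi_i\to\xi\in\overline{B'_r}$. The zero set of $W$ is $\{y_n=a\ell_i(y')\}$, where the affine functions $\ell_i$ converge to
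\[
\ell(y'):=P(y')-\tfrac M2|y'-\xi|^2 .
\]
After multiplying $T$ by a constant, we may assume that $|\ell_i|\le T-1$. By \eqref{tail}, $W$ then satisfies \eqref{trap} as well, and $W(y',at)\to\sign(t-\ell(y'))$ almost everywhere.

On the left of \eqref{far}, the region $\{|y|>R\}$ contributes $O(R^{-s}/a)=O(a^{s/\alpha-1})$. The region $\{|y|\le R,\ |y_n|\ge aT(y')\}$ contributes $O(\delta/a)$, by \eqref{trap}. Both contributions tend to zero. In the remaining region we have $|y'|>r$, and we substitute $y_n=at$. Its contribution is
\[
\frac12\iint_{\{|y'|>r,\ |t|<T(y')\}}\big(U_i(y',t)-W(y',at)\big)\,
\Big[\chi_{B_R}(y',at)\,k_i\big((y',at)-z_i\big)\Big]\,dy'\,dt .
\]
The factor in square brackets tends to $J(y')$ pointwise and is at most $C|y'|^{-n-s}$. This bound is integrable on the domain of integration, because $\alpha<s$. So that factor converges in $L^1$, while the other one converges weakly-$*$ to $U-\sign(t-\ell)$. By the definition of $g$, the limit of \eqref{far} is
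\[
\int_{|y'|>r}\big(\ell(y')-g(y')\big)J(y')\,dy'\le CMr^{1-s}.
\]
The linear part of $\ell$ integrates to zero, as $J$ is even. Also, $\ell(0)\ge\og(0)-Mr^2/2$ and $\int_{|y'|>r}J\le Cr^{-1-s}$. Therefore
\[
\int_{|y'|>r}\big(\og(0)-g(y')\big)J(y')\,dy'\le CMr^{1-s},
\]
with $C$ universal. Letting $r\downarrow0$, we obtain \eqref{sub}.
\end{proof}

\section{A Liouville theorem for the three limits}\label{S5}

This section takes place in $\R^{n-1}$, so we drop the primes. The kernel $J$ is any even function comparable to $|v|^{-n-s}$.

\begin{proposition}\label{liouville}
Let $\ug\le g\le\og$ be functions on $\R^{n-1}$, with $\ug$ lower semicontinuous, $g$ measurable and $\og$ upper semicontinuous. Suppose that $|\ug|+|\og|\le C(1+|x|)^\beta$ for some $\beta\in(1,1+s)$, and that the conclusions of Proposition~\ref{visc} hold. Then $\ug=g=\og$, and this function is affine.
\end{proposition}

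\begin{proof}
It is enough to prove that
\begin{equation}\label{goal}
\og(x+e)+\og(x-e)-2\ug(x)\le0\qquad\text{for all }x,e\in\R^{n-1}.
\end{equation}
Indeed, the case $e=0$ gives $\ug=g=\og$. So $g$ is continuous, and it is concave by \eqref{goal}. The hypotheses are also satisfied by $-\og\le-g\le-\ug$, so $g$ is convex too. By translation, it suffices to prove \eqref{goal} at $x=0$.

\smallskip
\emph{Step 1. Tripling the variables.} Fix $e$ and $\gamma\in(\beta,1+s)$. Given $R\ge1+|e|$, let
\[
\langle x\rangle:=(R^2+|x|^2)^{1/2},\qquad\Psi(x):=\langle x\rangle^\gamma .
\]
The function $\Psi$ is smooth and convex. The second difference $\Psi(x+v)+\Psi(x-v)-2\Psi(x)$ is at most $C\langle x\rangle^{\gamma-2}|v|^2$ if $|v|\le\langle x\rangle/2$, and at most $C|v|^\gamma$ otherwise. Since $J$ is even and $\gamma<1+s$, it follows that
\begin{equation}\label{psi}
\int_{|v|>r}\big(\Psi(x+v)-\Psi(x)\big)J(v)\,dv\le C\langle x\rangle^{\gamma-1-s}\qquad\text{for all }r>0.
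\end{equation}
For $\theta>0$ and $N\ge1$, let
\[
\Phi(x,y,z):=\og(y+e)+\og(z-e)-2\ug(x)-N|y-x|^2-N|z-x|^2-\theta\Psi(x).
\]
In the rest of the proof, constants denoted by $C$ do not depend on $R$, $\theta$ or $N$. The function $\Phi$ is upper semicontinuous. Since $\beta<\gamma<2$, it satisfies
\[
\Phi\le A-\tfrac N2\big(|y-x|^2+|z-x|^2\big)-\tfrac\theta2|x|^\gamma,
\]
with $A$ independent of $N$. So it has a maximum point, which from now on we call $(x,y,z)$. As $\Phi(0,0,0)$ does not depend on $N$, along some sequence $N\to\infty$ the points $x$, $y$ and $z$ converge to a common limit $\bar x$.

\smallskip
\emph{Step 2. Using the viscosity inequalities.} Set
\[
w:=\og(y+e)+\og(z-e)-2\ug(x),\qquad G(v):=g(y+e+v)+g(z-e+v)-2g(x+v).
\]
Freezing two of the three variables in $\Phi$, we see that smooth functions touch $\og$ from above at $y+e$ and at $z-e$, and touch $\ug$ from below at $x$. By \eqref{sub} and \eqref{super},
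\begin{equation}\label{added}
\limsup_{r\downarrow0}\int_{|v|>r}\big(w-G(v)\big)J(v)\,dv\le0 .
\end{equation}
On the other hand, $\Phi(x+v,y+v,z+v)\le\Phi(x,y,z)$ and $\ug\le g\le\og$. Hence
\[
S(v):=w-G(v)+\theta\big(\Psi(x+v)-\Psi(x)\big)\ge0\qquad\text{for all }v.
\]
By \eqref{psi} and \eqref{added}, we have $\int SJ\le C\theta\langle x\rangle^{\gamma-1-s}$.

Fix an even function $\varphi\in C^\infty_c(B'_1)$ with $\varphi\ge0$ and $\int\varphi=1$. Let $\varphi_\rho:=\rho^{1-n}\varphi(\,\cdot\,/\rho)$ and $g_\rho:=g*\varphi_\rho$. Note that $\varphi_\rho\le C\rho^{1+s}J$. Using first the convexity of $\Psi$ and then $S\ge0$, we find
\[
w-\int G\varphi_\rho\le\int S\varphi_\rho\le C\rho^{1+s}\int SJ\le C_1\Big(\frac{\rho}{\langle x\rangle}\Big)^{1+s}\theta\Psi(x).
\]
We choose $\rho:=\sigma\langle x\rangle$, where $\sigma\in(0,1)$ is a constant with $C_1\sigma^{1+s}\le1$. Then
\begin{equation}\label{smooth}
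\Phi(0,0,0)\le w-\theta\Psi(x)\le\int G\varphi_\rho=g_\rho(y+e)+g_\rho(z-e)-2g_\rho(x).
\end{equation}

\smallskip
\emph{Step 3. Conclusion.} The map $(\rho,x)\mapsto g_\rho(x)$ is continuous. Letting $N\to\infty$ in \eqref{smooth}, we get, with $\rho=\sigma\langle\bar x\rangle$,
\[
\og(e)+\og(-e)-2\ug(0)-\theta R^\gamma\le g_\rho(\bar x+e)+g_\rho(\bar x-e)-2g_\rho(\bar x).
\]
By the growth bound on $g$, within distance $|e|$ of $\bar x$ we have
\[
|D^2g_\rho|\le C\rho^{-2}\langle\bar x\rangle^\beta\le C\langle\bar x\rangle^{\beta-2}\le CR^{\beta-2}.
\]
Thus $\og(e)+\og(-e)-2\ug(0)\le\theta R^\gamma+C|e|^2R^{\beta-2}$. Letting $\theta\downarrow0$ and then $R\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Completion of the proof of Theorem~\ref{main}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{main}]
If no $a_0$ works, there is a sequence $u_i$ as in Section~\ref{S4} such that no $u_i$ is $a_i2^{-\alpha}$-flat in $B_{1/2}$. By Propositions~\ref{visc} and~\ref{liouville}, with $\beta=1+\alpha$, the functions $\ug$ and $\og$ are equal and affine. The origin is a transition point of every $u_i$, so $\ug(0)\le0\le\og(0)$. Hence $\ug(x')=\og(x')=q\cdot x'$ for some $q\in\R^{n-1}$.

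We apply \eqref{off} where $|x_n|\le aT(x')$, and \eqref{trap} elsewhere. For large $i$ and $x\in B_{1/2}$, this gives
\[
\pm u_i(x)>1-\kappa\qquad\text{if}\quad\pm(x_n-a_i\,q\cdot x')\ge a_i/4.
\]
Since $1/4<2^{-1-\alpha}$ and $|(-a_iq,1)|\ge1$, the function $u_i$ is $a_i2^{-\alpha}$-flat in $B_{1/2}$, with direction $(-a_iq,1)/|(-a_iq,1)|$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{sym}}\label{S7}

Here we use one standard estimate, \cite[Theorem 1.1]{RS}. If $v$ is a bounded weak solution of $Lv=\psi$ in $B_1$, and $\gamma\in[0,1)$ with $\gamma+s\ne1$, then
\begin{equation}\label{schauder}
\|v\|_{C^{\gamma+s}(B_{1/2})}\le C\big(\|v\|_{C^\gamma(\R^n)}+\|\psi\|_{C^\gamma(B_1)}\big),
\end{equation}
where $C^0$ stands for $L^\infty$, and $C$ depends only on $L$ and $\gamma$. Finitely many applications of \eqref{schauder} show that a solution of $Lu=f(u)$ in $\R^n$ is globally Lipschitz.

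\begin{proof}[Proof of Theorem~\ref{sym}]
Fix $\alpha$, $p$ and $a_0$ as in Theorem~\ref{main}. Transition points exist, by the flatness hypothesis and continuity.

\smallskip
\emph{Step 1. Flatness at all large scales.} Let $z$ be a transition point, $R\ge a_0^{-p}$ and $a:=R^{-1/p}$. By hypothesis, $u$ is $a$-flat in $B_{2^jR}(z)$ for all large $j$. Suppose that this holds for all $j\ge m$, where $m\ge1$. Theorem~\ref{main}, applied to $u(z+2^mR\,\cdot\,)$ with $\eps=(2^mR)^{-1}\le a^p$, shows that it also holds for $j=m-1$. By downward induction, $u$ is $R^{-1/p}$-flat in $B_R(z)$.

By Lemma~\ref{angle}, the corresponding directions for $R=2^j$ converge to some $\omega(z)$, at rate $C2^{-j/p}$. So, for $2^j\ge a_0^{-p}$, the function $u$ is $C2^{-j/p}$-flat in $B_{2^j}(z)$ with direction $\omega(z)$, where $C$ does not depend on $z$.

The direction does not depend on $z$ either. If $\omega(z)\ne\omega(\tilde z)$, then at the point $z+t(\omega(z)-\omega(\tilde z))$, with $t$ large, we would have both $u>1-\kappa$ and $u\le-1+\kappa$. Call the common direction $\omega$, and fix a unit vector $e$ with $e\cdot\omega>0$. Then there is $t_0>0$ such that
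\begin{equation}\label{cone}
u(z+te)>1-\kappa\quad\text{and}\quad u(z-te)\le-1+\kappa
\end{equation}
for all $t\ge t_0$ and all transition points $z$.

\smallskip
\emph{Step 2. Sliding.} We show that the set
\[
I:=\{t>0:\ u(x)>u(x+te)\text{ for some }x\in\R^n\}
\]
is empty. Let $t\in I$ and $w:=u-u(\,\cdot+te)$. We claim that there is a point $x$ with
\begin{equation}\label{cross}
w(x)>0,\qquad u(x)>-1+\kappa,\qquad u(x+te)<1-\kappa .
\end{equation}
If not, then $u$ and $u(\,\cdot+te)$ lie in the same well wherever $w>0$. Thus $Lw\le-c_\kappa w$ in $\{w>0\}$. Lemma~\ref{maxp} with $\rho\to\infty$ then gives $w\le0$, contrary to $t\in I$.

By \eqref{cross}, the segment from $x$ to $x+te$ contains a transition point $z$. By \eqref{cone}, both endpoints are at distance less than $t_0$ from $z$. Hence $I\subset(0,2t_0)$.

Suppose that $I\ne\varnothing$, and let $t_*:=\sup I>0$. By continuity, $u(\,\cdot+t_*e)\ge u$. Take $t_j\in I$ with $t_j\to t_*$, and corresponding points $x_j$ and $z_j$. Since $u$ is globally Lipschitz, along a subsequence $u(z_j+\,\cdot\,)$ converges locally uniformly to a solution $v$ of $Lv=f(v)$, and $x_j-z_j\to\bar x$.

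The function $\bar w:=v(\,\cdot+t_*e)-v$ is nonnegative, and it vanishes at $\bar x$ by \eqref{cross}. The equation gives $L\bar w(\bar x)=0$, so $\bar w\equiv0$. Thus $v$ has period $t_*e$. But \eqref{cone} gives $v(te)\ge1-\kappa$ and $v(-te)\le-1+\kappa$ for all $t\ge t_0$, which is a contradiction.

So $u$ is nondecreasing in every direction $e$ with $e\cdot\omega>0$. By continuity, the same is true when $e\cdot\omega=0$. Applying this to $e$ and $-e$, we conclude that $u(x)$ depends only on $\omega\cdot x$.
\end{proof}

\end{document}
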